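\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\cv}{\mathbf c}
\newcommand{\ev}{\mathbf e}
\newcommand{\hv}{\mathbf h}
\newcommand{\mv}{\mathbf m}
\newcommand{\nv}{\mathbf n}
\newcommand{\xv}{\mathbf x}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}

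\title[Lipschitz surjections with arbitrary ratios]{Lipschitz surjections between self-similar sets with arbitrary ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a dust-like self-similar set is a Lipschitz image of another one of the same dimension, with no assumption on the similarity ratios. The condition is that two Laurent polynomials formed from the ratios share a certain factor. It is symmetric in the two sets, which answers a question of G\'asp\'ar. For graph-directed fractals we give a finite combinatorial criterion, and we show that the symmetry can fail.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{iterated function system} (IFS) is a finite family $S_1,\dots,S_n$ of contracting similarities of a Euclidean space. It generates a \emph{self-similar set}, the unique nonempty compact set $X$ with $X=\bigcup_i S_i(X)$. If this union is disjoint, $X$ is called \emph{dust-like}.

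Given dust-like self-similar sets $X$ and $Y$, we ask whether some Lipschitz map takes $X$ onto $Y$. This is impossible if $\dimH X<\dimH Y$, and Balka and Keleti \cite[Corollary 1.7]{BK} showed that it is always possible if $\dimH X>\dimH Y$. For equal dimensions the answer depends on the ratios. If all ratios of $X$ coincide \cite{BK}, or all ratios of $Y$ coincide (Ruan and Xiao \cite{RX}), then a Lipschitz surjection exists exactly when the sets are bi-Lipschitz equivalent. The most general previous result is due to G\'asp\'ar. Numbers in $(0,1)$ are called \emph{commensurable} if they are rational powers of each other.

\begin{Thm}[{\cite[Theorem 1.4]{Ga}}]\label{gaspar}
Suppose that the dust-like self-similar sets $X$ and $Y$ have the same positive dimension, and that one of them has commensurable ratios. Then $Y$ is a Lipschitz image of $X$ if and only if the ratios of both sets, taken together, are commensurable.
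\end{Thm}

In particular, under these hypotheses a Lipschitz surjection in one direction yields one in the other direction. Whether this remains true without commensurability was left open in \cite{Ga}.

We solve the problem for arbitrary ratios. Let $G$ be the subgroup of the multiplicative group $\R^+=(0,\infty)$ generated by the ratios of both sets. It is free abelian of some rank $d$, so its group ring $R=\Z[G]$ is a ring of Laurent polynomials in $d$ variables. We write $[g]$ for the monomial corresponding to $g\in G$. By a \emph{character} we mean a homomorphism $\chi:G\to\R^+$; an example is $\omega_t(g)=g^t$ for $t\in\R$. The value of $\phi=\sum_g\phi_g[g]\in R$ at $\chi$ is $\phi(\chi)=\sum_g\phi_g\chi(g)$.

\begin{Thm}\label{main_ifs}
Let $X$ and $Y$ be dust-like self-similar sets of the same dimension $s>0$, with ratios $r_1,\dots,r_n$ and $q_1,\dots,q_m$. These four conditions are equivalent:
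\begin{enumerate}
\item Some Lipschitz map takes $X$ onto $Y$.
\item Some Lipschitz map $f:X\to Y$ satisfies $\Hs(f(X))>0$.
\item For every character $\chi$,
\[\sum_{i=1}^n\chi(r_i)=1\iff\sum_{j=1}^m\chi(q_j)=1.\]
\item The polynomials $1-\sum_i[r_i]$ and $1-\sum_j[q_j]$ have a common factor in $R$ that vanishes at $\omega_s$.
\end{enumerate}
\end{Thm}

Together with the theorem of Balka and Keleti, this settles the existence of Lipschitz surjections for all pairs of dust-like self-similar sets. Since (3) is symmetric, it also answers the question from \cite{Ga}.

\begin{Cor}\label{symmetry}
For dust-like self-similar sets $X$ and $Y$ of equal dimension, $Y$ is a Lipschitz image of $X$ if and only if $X$ is a Lipschitz image of $Y$.
\end{Cor}

\begin{Example}
Let $X$ have two ratios $a,b$ with $\log a/\log b\notin\Q$. We list its Lipschitz images among the dust-like self-similar sets of the same dimension. Condition (3) gives $\chi(q_j)\le1$ whenever $\chi(a)+\chi(b)=1$. Hence $q_j=a^{k_j}b^{l_j}$ with rational $k_j,l_j\ge0$, and (3) becomes
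\[\sum_j x^{k_j}(1-x)^{l_j}=1\qquad(0<x<1).\]
The exponents must be integers, since the terms with the least non-integer $k_j$ cannot cancel as $x\to0$, and similarly for $l_j$. So the images correspond exactly to the polynomial identities of this form. For instance, $x^3+3x(1-x)+(1-x)^3=1$ shows that $X$ and a dust-like set with ratios $a^3,ab,ab,ab,b^3$ are Lipschitz images of each other.
\end{Example}

As in \cite{Ga}, our proofs take place in the graph-directed setting of Mauldin and Williams \cite{MW}. A \emph{graph-directed IFS} (GD-IFS) $\Phi=(V,E,S)$ assigns a similarity $S_e$ of ratio $r_e\in(0,1)$ to each edge of a finite directed graph, where loops and multiple edges are allowed. Write $E_v$ for the set of edges leaving $v$, and $t(e)$ for the endpoint of $e$. The \emph{attractors} are the nonempty compact sets with $X_v=\bigcup_{e\in E_v}S_e(X_{t(e)})$. All our systems are \emph{dust-like}, meaning that these unions are disjoint, and have strongly connected graphs. The attractors then have a common dimension $s$, and $0<\Hs(X_v)<\infty$ \cite{MW}. An IFS is the case of a single vertex. The ratio $r_P$ of a walk $P$ is the product of the ratios of its edges. A \emph{cycle} is a nonempty closed walk with no repeated vertex, taken up to rotation.

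Let $\Psi=(V',E',S')$ be a second system, with attractors $Y_u$, and let $G$ be generated by the edge ratios of both. Define matrices over $R$ by
\[M_{vw}=\sum_{e\in E_v,\ t(e)=w}[r_e],\qquad N_{uw}=\sum_{e\in E'_u,\ t(e)=w}[r_e].\]
With $\varrho$ denoting the spectral radius, put
\[\Delta_\Phi=\det(I-M),\qquad\Sigma_\Phi=\{\chi\mid\varrho(M(\chi))=1\},\]
and define $\Delta_\Psi$ and $\Sigma_\Psi$ from $N$ in the same way. The dimension of $\Phi$ is the unique $s$ with $\omega_s\in\Sigma_\Phi$ \cite{MW}, and we call $\Sigma_\Phi$ the \emph{dimension hypersurface}.

Let $R_+$ be the set of elements of $R$ with nonnegative coefficients. For row vectors $\cv,\cv'\in R^V$, write $\cv\equiv\cv'$ if $\cv-\cv'\in R^V(I-M)$.

\begin{Def}
A \emph{splitting scheme} for $(\Phi,\Psi)$ is a family of finite nonempty sets $\mathcal C_u\subseteq R_+^V\setminus\{0\}$, $u\in V'$, such that every $\cv\in\mathcal C_u$ satisfies
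\begin{equation}\label{split}
\cv\equiv\sum_{e\in E'_u}[r_e]\cv_e\qquad\text{for some }\cv_e\in\mathcal C_{t(e)}.
\end{equation}
\end{Def}

\begin{Def}
A GD-IFS is \emph{linked} if for any two cycles $C$ and $C'$, some closed walk containing all edges of both has ratio $(r_Cr_{C'})^k$ for a positive integer $k$.
\end{Def}

Every IFS is linked: take the walk $CC'$. So is every GD-IFS with commensurable cycle ratios: repeat a closed walk through all edges a suitable number of times. Thus Theorem \ref{main_ifs} is contained in the next result. So is the graph-directed version \cite[Theorem 1.9]{Ga} of Theorem \ref{gaspar}, as we check at the end of Section \ref{sec:surface}.

\begin{Thm}\label{main}
Let $\Phi$ and $\Psi$ be dust-like strongly connected GD-IFSs of the same dimension $s>0$, and fix an attractor $X$ of $\Phi$ and an attractor $Y$ of $\Psi$. Consider these conditions:
\begin{enumerate}
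\item\label{c.surj} Some Lipschitz map takes $X$ onto $Y$.
\item\label{c.pos} Some Lipschitz map $f:X\to Y$ satisfies $\Hs(f(X))>0$.
\item\label{c.surface} $\Sigma_\Phi=\Sigma_\Psi$.
\item\label{c.factor} $\Delta_\Phi$ and $\Delta_\Psi$ have a common factor in $R$ that vanishes at $\omega_s$.
\item\label{c.scheme} $(\Phi,\Psi)$ has a splitting scheme.
\end{enumerate}
We always have $\ref{c.surj}\Leftrightarrow\ref{c.pos}\Leftrightarrow\ref{c.scheme}\Rightarrow\ref{c.surface}\Leftrightarrow\ref{c.factor}$. If $\Phi$ and $\Psi$ are linked, all five conditions are equivalent.
\end{Thm}

Theorem \ref{one_linked} gives a further criterion when only $\Phi$ is linked. For general systems we have no bound on the size of a scheme, so \ref{c.scheme} is less explicit than \ref{c.factor}. However, no symmetric condition can replace it.

\begin{Thm}\label{counter}
There are dust-like strongly connected GD-IFSs on $\R$ with the same dimension hypersurface, and attractors $X$ and $Y$ of them, such that $Y$ is a Lipschitz image of $X$ but $X$ is not a Lipschitz image of $Y$.
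\end{Thm}

Several ingredients have predecessors in the theory of bi-Lipschitz equivalence, which is a strictly finer relation \cite{RX,Ga} and is not classified here. Algebraic invariants of the ratios go back to Falconer and Marsh \cite{FM}, and Xi \cite{Xi} gave a criterion in terms of finite graph-directed structures. Rao and Zhang \cite{RZ} proved the bi-Lipschitz invariance of a directional growth function, which is related to $\Sigma_\Phi$ by convex duality. There is also a close analogy with the finite equivalence of Markov chains: $\Sigma_\Phi$ plays the role of Tuncel's $\beta$-function \cite{Tu}, and positive polynomial eigenvectors were used in that theory by Marcus and Tuncel \cite{MT}. Our positivity argument follows the method of Handelman \cite{Ha}.

Section \ref{sec:surface} studies the dimension hypersurface and proves $\ref{c.surface}\Leftrightarrow\ref{c.factor}$. In Section \ref{sec:schemes} we deduce \ref{c.surj} and \ref{c.surface} from \ref{c.scheme}, and in Section \ref{sec:minimal} we prove $\ref{c.pos}\Rightarrow\ref{c.scheme}$. Section \ref{sec:construction} proves $\ref{c.surface}\Rightarrow\ref{c.scheme}$ for linked systems. As $\ref{c.surj}\Rightarrow\ref{c.pos}$ is trivial, this gives Theorem \ref{main}. Theorem \ref{counter} is proved in Section \ref{sec:counter}.

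\section{The dimension hypersurface}\label{sec:surface}

Until Section \ref{sec:counter}, we keep the assumptions of Theorem \ref{main}. Let $r_{\min}$ and $r_{\max}$ be the extreme edge ratios of $\Phi$. A basis of $G$ identifies the group of characters with $(\R^+)^d$, and, after taking logarithms, with $\R^d$. Each $M(\chi)$ is nonnegative and irreducible, and we use the Perron--Frobenius theorem freely.

For $W\subseteq V$, let $M_W$ be the corresponding principal submatrix, and let $\Delta^W=\det(I-M_W)$, with $\Delta^\emptyset=1$. Expanding the determinant gives
\begin{equation}\label{cycle_exp}
\Delta^W=\sum(-1)^k[r_{C_1}\cdots r_{C_k}],
\end{equation}
where the sum is over all sets of $k\ge0$ vertex-disjoint cycles in $W$. If $\chi\in\Sigma_\Phi$, then $M(\chi)$ fixes a positive vector, so the diagonal entries of its powers are at most $1$. Also, its proper principal submatrices have spectral radius less than $1$. Hence
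\begin{equation}\label{on_surface}
\chi(r_C)\le1\quad\text{and}\quad\Delta^W(\chi)>0\qquad(\chi\in\Sigma_\Phi,\ C\text{ a cycle},\ W\subsetneq V).
\end{equation}
For $\phi\in R$, let $\partial\phi(\chi)=\sum_g\phi_g\chi(g)\log g$ be the derivative of $t\mapsto\phi(\chi\omega_t)$ at $0$. Writing $V\setminus C$ for the set of vertices outside $C$, we get from \eqref{cycle_exp} and \eqref{on_surface} that
\begin{equation}\label{derivative}
\partial\Delta_\Phi(\chi)=\sum_C\log(1/r_C)\,\chi(r_C)\,\Delta^{V\setminus C}(\chi)>0\qquad(\chi\in\Sigma_\Phi).
\end{equation}

Choose linear coordinates on $\R^d$ in which multiplication by $\omega_t$ adds $t$ to the last coordinate.

\begin{Lemma}\label{graph}
In these coordinates, $\Sigma_\Phi$ is the graph of a real analytic function on $\R^{d-1}$. Near each of its points it coincides with the zero set of $\Delta_\Phi$. For any character $\chi$, the unique $t$ with $\chi\omega_t\in\Sigma_\Phi$ satisfies
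\[|t|\le\frac{|\log\varrho(M(\chi))|}{\log(1/r_{\max})}.\]
\end{Lemma}
\begin{proof}
The Perron root is a simple eigenvalue, so $\log\varrho(M(\chi))$ is analytic in $\chi$. For $t\ge0$ we have $M(\chi\omega_t)\le r_{\max}^tM(\chi)$ entrywise. Thus the derivative of $\log\varrho(M(\chi))$ in the last coordinate is everywhere at most $\log r_{\max}<0$. This gives the estimate, and the implicit function theorem gives the first statement. The second follows because $\Delta_\Phi$ vanishes on $\Sigma_\Phi$ and, by \eqref{derivative}, is strictly increasing in the last coordinate near it.
\end{proof}

The ring $R$ has unique factorization. Since $\Delta_\Phi(\omega_s)=0\ne\partial\Delta_\Phi(\omega_s)$, exactly one irreducible factor of $\Delta_\Phi$, counted with multiplicity, vanishes at $\omega_s$. We therefore have
\begin{equation}\label{factor}
\Delta_\Phi=FU,\qquad F\text{ irreducible},\quad F(\omega_s)=0,\quad U(\omega_s)>0.
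\end{equation}

\begin{Lemma}\label{ideal}
An element $\phi\in R$ vanishes on $\Sigma_\Phi$ if and only if $F$ divides $\phi$.
\end{Lemma}
\begin{proof}
By \eqref{factor}, $F$ vanishes on a neighborhood of $\omega_s$ in $\Sigma_\Phi$, hence on all of $\Sigma_\Phi$ by analyticity. If $F$ does not divide $\phi$, then the two polynomials are coprime, so their common zeros form an algebraic set of dimension at most $d-2$ (empty if $d=1$). This set cannot contain the $(d-1)$-dimensional manifold $\Sigma_\Phi$.
\end{proof}

\begin{proof}[Proof of $\ref{c.surface}\Leftrightarrow\ref{c.factor}$]
If $\Sigma_\Phi=\Sigma_\Psi$, then $F$ divides $\Delta_\Psi$ by Lemma \ref{ideal}. Conversely, under \ref{c.factor} the factorizations \eqref{factor} for $\Phi$ and $\Psi$ have the same $F$ up to a unit. So $\Delta_\Phi$ and $\Delta_\Psi$ have the same zeros near $\omega_s$. By Lemma \ref{graph}, the analytic graphs $\Sigma_\Phi$ and $\Sigma_\Psi$ agree near $\omega_s$, and thus everywhere.
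\end{proof}

Suppose that all cycle ratios of $\Phi$ are rational powers of one of them, $r$. The characteristic polynomial of $M(\chi)$ depends only on the numbers $\chi(r_C)$, so $\Sigma_\Phi=\{\chi\mid\chi(r)=r^s\}$. On this set, $\chi(g)$ is unbounded unless $g$ is a rational power of $r$. By \eqref{on_surface} for $\Psi$, condition \ref{c.surface} then holds exactly when all cycle ratios of $\Psi$ are rational powers of $r$, in which case both systems are linked. So Theorem \ref{main} recovers Theorem \ref{gaspar} and its graph-directed version.

\section{Splitting schemes}\label{sec:schemes}

A walk $P=e_1\dots e_l$ from $v$, with endpoint $t(P)$, defines the map $S_P=S_{e_1}\circ\dots\circ S_{e_l}$ and the \emph{cell} $X_P=S_P(X_{t(P)})$ of $X_v$. This cell has \emph{level} $l$, \emph{size} $|X_P|=r_P$ and \emph{type} $t(P)$, and it is the \emph{parent} of the cells $X_{Pe}$. A cell is always considered together with its walk. The cells $Y_Q$ are defined similarly. Since the systems are dust-like, there is a $\delta>0$ with
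\begin{equation}\label{separation}
\dist(X_P,X_v\setminus X_P)\ge\delta r_P,\qquad\dist(Y_Q,Y_u\setminus Y_Q)\ge\delta r_Q
\end{equation}
for all walks $P$ from $v$ and $Q$ from $u$.

A \emph{configuration} is a nonempty finite formal disjoint union $Z=\bigsqcup_ia_iX_{v_i}$ with $a_i>0$. The sets $a_iX_{v_i}$ are its \emph{parts}, and $\Hs$ is computed on each part separately. Its cells are the sets $a_iX_P$, of size $a_ir_P$. The \emph{$\varepsilon$-cut} of $Z$ consists of the cells of size less than $\varepsilon$ that are parts or have a parent of size at least $\varepsilon$. It is a finite partition of $Z$.

Let $\ev_v$ be the standard basis of $R^V$. A nonzero vector $\cv=\sum_i[a_i]\ev_{v_i}$ in $R_+^V$ describes the configuration $Z(\cv)=\bigsqcup_ia_iX_{v_i}$. Replacing a part $aX_v$ by its level $1$ cells subtracts $[a]\ev_v(I-M)$ from the vector. This is the geometric meaning of $\equiv$.

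\begin{proof}[Proof of $\ref{c.scheme}\Rightarrow\ref{c.surj}$]
Consider the additive map $R^V\to R^V$ that sends $[a]\ev_v$ to the vector describing the $\varepsilon$-cut of $aX_v$. It annihilates $[a]\ev_v(I-M)$ if $a\ge\varepsilon$. Hence two congruent vectors have the same image for all small $\varepsilon$. Fix one relation \eqref{split} for each $u$ and each $\cv\in\mathcal C_u$, and an $\varepsilon$ that works for all of them. Matching the $\varepsilon$-cuts, we obtain homeomorphisms
\[T_{u,\cv}:Z(\cv)\to\bigsqcup_{e\in E'_u}r_eZ(\cv_e)\]
that take each cell of size less than $\varepsilon$ onto a cell of the same size.

For $\cv\in\mathcal C_u$ and walks $Q$ from $u$, define $Z_Q(\cv)\subseteq Z(\cv)$ recursively by
\[Z_\emptyset(\cv)=Z(\cv),\qquad Z_{eQ}(\cv)=T_{u,\cv}^{-1}\bigl(r_eZ_Q(\cv_e)\bigr).\]
Induction on the length of $Q$ shows three things: $Z_Q(\cv)$ is nonempty and compact; it is the disjoint union of the sets $Z_{Qe}(\cv)$; and every cell of size less than $\varepsilon r_Q$ is contained in it or disjoint from it.

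Now let $Y=Y_u$ and $\cv\in\mathcal C_u$. By the first two properties, there is a surjection $f:Z(\cv)\to Y$ with $f^{-1}(Y_Q)=Z_Q(\cv)$ for all $Q$. Take points $x,x'$ in the same part with $f(x)\ne f(x')$. Let $A$ be the cell of highest level containing both points, let $Y_Q$ be the cell of highest level containing both images, and let $f(x)\in Y_{Qe}$. The third property gives $|A|\ge\varepsilon r_Qr_e$. So by \eqref{separation},
\[|x-x'|\ge\delta r_{\min}\varepsilon r_er_Q,\qquad\text{while}\qquad|f(x)-f(x')|\le r_Q\diam Y_{t(Q)}.\]
Thus $f$ is Lipschitz on each part.

As $s>0$, the set $X$ has arbitrarily many disjoint cells, and each of them contains cells of every type. Choose disjoint cells of $X$ similar to the parts of $Z(\cv)$, transfer $f$ to them, and map the rest of $X$ to one point of $Y$. The resulting surjection is Lipschitz on each member of a finite partition into compact sets, hence Lipschitz.
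\end{proof}

The next proposition contains the implication $\ref{c.scheme}\Rightarrow\ref{c.surface}$.

\begin{Prop}\label{intertwine}
If $(\Phi,\Psi)$ has a splitting scheme, then $\Sigma_\Phi=\Sigma_\Psi$. Moreover, there is a $V'\times V$ matrix $B$ over $R_+$ with no zero row such that $B(\chi)\mv$ is fixed by $N(\chi)$ whenever $\mv$ is a positive column vector fixed by $M(\chi)$.
\end{Prop}
\begin{proof}
Choose a scheme with $\sum_u\#\mathcal C_u$ minimal, and let row $u$ of $B$ be any element of $\mathcal C_u$. Take $\chi\in\Sigma_\Phi$ and a positive $\mv=M(\chi)\mv$. The number $\cv(\chi)\mv$ depends only on the congruence class of $\cv$. Let $\alpha_u>0$ and $\beta_u$ be its minimum and maximum over $\cv\in\mathcal C_u$. By \eqref{split},
\[N(\chi)\alpha\le\alpha,\qquad N(\chi)\beta\ge\beta.\]
Multiplying by a positive left eigenvector of $N(\chi)$, we find first that $\varrho(N(\chi))=1$, and then that $N(\chi)\alpha=\alpha$. In particular $\Sigma_\Phi\subseteq\Sigma_\Psi$, and equality follows because both sets are graphs over $\R^{d-1}$.

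Since $N(\chi)\alpha=\alpha$, if $\cv$ attains the minimum, then so do all $\cv_e$ in \eqref{split}. The minimizers therefore form a scheme, which must be the whole scheme. Hence $B(\chi)\mv=\alpha$.
\end{proof}

\section{Minimal surjections}\label{sec:minimal}

In this section we assume \ref{c.pos} and find a splitting scheme. The idea of minimizing the measure of the domain comes from Ruan and Xiao \cite{RX}. Lemmas \ref{compact}--\ref{private} are variants of arguments in \cite{RX} and \cite[Sections 3 and 4]{Ga}, where the use of martingales is credited to Wang. Our additional observation is that there are only finitely many minimizing domains.

\begin{Def}
A map $f:Z\to Y_u$ on a configuration is \emph{admissible} if all parts of $Z$ have size in $[r_{\min},1]$, and for all cells $A$ of $Z$ and $B$ of $Y_u$,
\begin{equation}\label{admissible}
|A|<|B|\quad\Longrightarrow\quad f(A)\subseteq B\ \text{ or }\ f(A)\cap B=\emptyset.
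\end{equation}
Its \emph{cost} is $\kappa(f)=\Hs(Z)/\Hs(Y_u)$.
\end{Def}

Suppose that $f$ is admissible and $B=Y_Q$ meets $f(Z)$. Then $f^{-1}(B)$ is a union of cells from the $r_Q$-cut, and their sizes lie in $[r_{\min}r_Q,r_Q)$. Scale these cells by $r_Q^{-1}$ and regard them as the parts of a configuration $Z_B$. The map $(S'_Q)^{-1}\circ f$ induces an admissible map $f_B:Z_B\to Y_{t(Q)}$, the \emph{blow-up} of $f$ at $B$, and
\begin{equation}\label{blowup}
\kappa(f_B)=\Hs(f^{-1}(B))/\Hs(B).
\end{equation}

\begin{Lemma}\label{compact}
Let $f_n:Z_n\to Y_{u_n}$ be admissible maps with $\liminf\kappa(f_n)<\infty$. Suppose that for each $l$, the image of $f_n$ meets every level $l$ cell of $Y_{u_n}$ when $n$ is large. Then there is an admissible surjection of cost $\liminf\kappa(f_n)$.
\end{Lemma}
\begin{proof}
Pass to a subsequence realizing the lower limit. The number of parts is then bounded. So we may assume that $u_n=u$, that the number and the types of the parts are constant, and that their sizes converge. Identify each $Z_n$ with the limit configuration $Z$ by scaling the parts.

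For a cell $B$ of $Y_u$, the set $f_n^{-1}(B)$ is a union of cells of a level depending only on $B$. By a diagonal argument, we may assume that it is eventually constant for each $B$. The limit sets are nonempty and compact, so they are the sets $f^{-1}(B)$ for a surjection $f:Z\to Y_u$. If $|A|<|B|$ holds in $Z$, then it holds in $Z_n$ for large $n$. Hence $f$ is admissible.
\end{proof}

\begin{Lemma}\label{exists}
Among all admissible surjections onto the sets $Y_u$, $u\in V'$, there is one of least cost.
\end{Lemma}
\begin{proof}
By Lemma \ref{compact}, it suffices to find one admissible surjection. Regard the map from \ref{c.pos} as a map on $aX$. By \eqref{separation}, it satisfies \eqref{admissible} if $a\ge1$ is large. Taking the cells of the $1$-cut as parts gives an admissible $f:Z\to Y$ with $\Hs(f(Z))>0$.

Let $B_l(y)$ be the level $l$ cell containing $y\in Y$. Both
\[\frac{\Hs(f^{-1}(B_l(y)))}{\Hs(B_l(y))}\qquad\text{and}\qquad\frac{\Hs(f(Z)\cap B_l(y))}{\Hs(B_l(y))}\]
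are nonnegative martingales for the normalized Hausdorff measure on $Y$. For almost every $y\in f(Z)$, the first has a finite limit and the second tends to $1$. For such a $y$, Lemma \ref{compact} applies to the blow-ups $f_{B_l(y)}$.
\end{proof}

Denote the least cost by $\kappa_0$, and call the admissible surjections of this cost \emph{minimal}.

\begin{Lemma}\label{linear}
Every blow-up of a minimal surjection $f$ is minimal. In particular, $\Hs(f^{-1}(B))=\kappa_0\Hs(B)$ for every cell $B$.
\end{Lemma}
\begin{proof}
Each $f_B$ is an admissible surjection, so $\kappa(f_B)\ge\kappa_0$. By \eqref{blowup}, $\kappa(f)=\kappa_0$ is a weighted average of these costs over the cells of any fixed level.
\end{proof}

\begin{Lemma}\label{private}
There is an $l$ such that for every minimal $f:Z\to Y_u$ and every part $A$ of $Z$, some level $l$ cell $B$ satisfies $f^{-1}(B)\subseteq A$.
\end{Lemma}
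\begin{proof}
Otherwise, for each $l$ we can delete a part from the domain of some minimal surjection so that the image still meets all level $l$ cells. The restricted maps are admissible, and their costs are at most
\[\kappa_0-r_{\min}^s\frac{\min_v\Hs(X_v)}{\max_u\Hs(Y_u)}.\]
Lemma \ref{compact} now gives an admissible surjection of cost less than $\kappa_0$, a contradiction.
\end{proof}

\begin{Prop}\label{finite}
Only finitely many configurations are domains of minimal surjections.
\end{Prop}
\begin{proof}
The number of parts is bounded in terms of $\kappa_0$, so we need only show that finitely many sizes occur. Take $l$ from Lemma \ref{private}, and choose $l'$ such that $r_{\max}^{l'}$ is less than the size of every level $l$ cell of $\Psi$. Let $aX_v$ be a part of the domain of a minimal $f$, and let $B$ be the cell given by the lemma. By \eqref{admissible}, $f^{-1}(B)=aA'$, where $A'$ is a nonempty union of level $l'$ cells of $X_v$. Lemma \ref{linear} yields
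\[a^s=\kappa_0\Hs(B)/\Hs(A'),\]
and there are finitely many choices for $B$ and $A'$.
\end{proof}

\begin{proof}[Proof of $\ref{c.pos}\Rightarrow\ref{c.scheme}$]
Using coset representatives, choose a function $\pi:\R^+\to G$ with $\pi(ga)=g\pi(a)$ for all $g\in G$ and $a\in\R^+$. For $Z=\bigsqcup_ia_iX_{v_i}$, put $\cv(Z)=\sum_i[\pi(a_i)]\ev_{v_i}$. Subdividing the parts into cells does not change the congruence class of $\cv(Z)$, and scaling $Z$ by $g\in G$ multiplies $\cv(Z)$ by $[g]$.

Let $\mathcal C_u$ consist of the vectors $\cv(Z)$ for all minimal $f:Z\to Y_u$. This set is finite by Proposition \ref{finite}. It is nonempty by Lemmas \ref{exists} and \ref{linear} and strong connectivity. For a minimal $f:Z\to Y_u$, the sets $f^{-1}(Y_e)$ with $e\in E'_u$ partition $Z$, so
\[\cv(Z)\equiv\sum_{e\in E'_u}[r_e]\cv(Z_{Y_e}).\]
Here $\cv(Z_{Y_e})\in\mathcal C_{t(e)}$ by Lemma \ref{linear}.
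\end{proof}

\section{Construction of the scheme}\label{sec:construction}

Throughout this section, $\Phi$ is linked. We first solve \eqref{split} with polynomials that are positive on $\Sigma_\Phi$ in a uniform sense, and then make their coefficients nonnegative.

For functions on $\Sigma_\Phi$, we write $a\lesssim b$ if $a\le cb$ on all of $\Sigma_\Phi$ for some constant $c>0$. For $\phi\in R$, let $\supp\phi=\{g\mid\phi_g\ne0\}$ and
\[\|\phi\|(\chi)=\max\{\chi(g)\mid g\in\supp\phi\},\]
with $\|0\|=0$. Clearly $\|\phi+\psi\|\le\max(\|\phi\|,\|\psi\|)$. We also have $\|\phi\psi\|=\|\phi\|\,\|\psi\|$, since the parts of $\phi$ and $\psi$ on which $\chi$ is maximal have a nonzero product.

\begin{Def}
A nonzero $\phi\in R$ is \emph{strongly positive} if $\|\phi\|\lesssim\phi$.
\end{Def}

Nonzero elements of $R_+$ are strongly positive, and so are sums and products of strongly positive elements. Since $\Sigma_\Phi$ is not compact when $d>1$, we have to control $M(\chi)$ at infinity. This is the purpose of the linking condition.

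\begin{Lemma}\label{limit}
Let $\chi_n$ be characters such that $\chi_n(r_C)$ is bounded for every cycle $C$. Along a subsequence, all $\chi_n(r_C)$ converge, and $D_n^{-1}M(\chi_n)D_n\to\tilde M$ for suitable positive diagonal matrices $D_n$. Let $V_0$ be the set of vertices on cycles with $\lim\chi_n(r_C)>0$. If $V_0=\emptyset$, then $\varrho(\tilde M)=0$. Otherwise $\tilde M_{V_0}$ is irreducible, $\varrho(\tilde M_{V_0})=\varrho(\tilde M)$, and $\varrho(\tilde M_W)<\varrho(\tilde M)$ whenever $V_0\not\subseteq W$.
\end{Lemma}
\begin{proof}
The coefficients of the characteristic polynomial of $M(\chi_n)$ are polynomials in the $\chi_n(r_C)$, so $\varrho(M(\chi_n))$ is bounded. Let the diagonal of $D_n$ be a positive right eigenvector $\mv^{(n)}$ of $M(\chi_n)$. For $e\in E_v$, set $p_n(e)=\chi_n(r_e)\mv^{(n)}_{t(e)}/\mv^{(n)}_v$. These weights have sum $\varrho(M(\chi_n))$ over $E_v$, so we may assume that $p_n(e)\to p(e)$ for every $e$. This gives $\tilde M$, and $\chi_n(r_L)\to\prod_{e\in L}p(e)$ for every closed walk $L$.

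Let $\Gamma$ be the graph formed by the edges with $p(e)>0$. Its cycles are those with $\lim\chi_n(r_C)>0$. A walk $L$ linking two of them also has $\lim\chi_n(r_L)>0$, so it lies in $\Gamma$. Thus $V_0$, if nonempty, is the only strongly connected component of $\Gamma$ that contains a cycle. Consequently $\varrho(\tilde M_W)=\varrho(\tilde M_{W\cap V_0})$ for every $W$, where the empty matrix has spectral radius $0$. The claims follow from the Perron--Frobenius theorem.
\end{proof}

\begin{Lemma}\label{good_cycle}
There is an $\eta>0$ with the following property. For every $\chi\in\Sigma_\Phi$ there is a cycle $C$ such that $\chi(r_C)\ge\eta$, and $\Delta^W(\chi)\ge\eta$ for every $W$ that omits a vertex of $C$.
\end{Lemma}
\begin{proof}
Suppose that $\eta=1/n$ fails at $\chi_n\in\Sigma_\Phi$. By \eqref{on_surface}, Lemma \ref{limit} applies, and $\varrho(\tilde M)=1$. So some cycle $C$ has $\lim\chi_n(r_C)>0$. If $W$ omits a vertex of $C$, then $\varrho(\tilde M_W)<1$, and $\Delta^W(\chi_n)\to\det(I-\tilde M_W)>0$. This is a contradiction for large $n$.
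\end{proof}

\begin{Prop}\label{cofactor}
The factor $U$ in \eqref{factor} is strongly positive.
\end{Prop}
\begin{proof}
On $\Sigma_\Phi$ we have $F=0$, so $U\,\partial F=\partial\Delta_\Phi\gtrsim1$ by \eqref{derivative} and Lemma \ref{good_cycle}. Hence $U$ has no zero on the connected set $\Sigma_\Phi$, and is positive there. By \eqref{cycle_exp} and \eqref{on_surface}, $\|F\|\,\|U\|=\|\Delta_\Phi\|\le1$. Since $|\partial F|\lesssim\|F\|$, we obtain $U\gtrsim1/\|F\|\ge\|U\|$.
\end{proof}

The next statement is trivial for an IFS, where we can take $\hv=1$.

\begin{Prop}\label{eigenvector}
There is a column vector $\hv\in R^V$ with strongly positive entries such that $M\hv=\hv$ on $\Sigma_\Phi$.
\end{Prop}
\begin{proof}
Let $\Pi_{uv}$ be the set of walks from $u$ to $v$ with no repeated vertex; $\Pi_{vv}$ contains just the empty walk. The adjugate $J=\adj(I-M)$ has the standard expansion
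\[J_{uv}=\sum_{P\in\Pi_{uv}}[r_P]\,\Delta^{V\setminus P}.\]
Define nonzero elements of $R_+$ by
\[d_{uv}=\sum_{P\in\Pi_{uv}}[r_P],\qquad d_v=\sum_ud_{uv},\qquad D=\prod_vd_v,\qquad\gamma_v=\sum_{C\ni v}[r_C],\]
where the last sum is over the cycles through $v$. By repeating the linking walks, we may use one exponent $k$ for all pairs of cycles. Set
\[h_u=\sum_vJ_{uv}\,\gamma_v^k\,\frac{D}{d_v}.\]
As $(I-M)J=\Delta_\Phi I$, we have $M\hv=\hv$ on $\Sigma_\Phi$.

Fix $\chi\in\Sigma_\Phi$, and let $z$ be a vertex of the cycle from Lemma \ref{good_cycle}. We evaluate everything at $\chi$; the implied constants will not depend on it. By \eqref{cycle_exp} and \eqref{on_surface}, $J_{uv}>0$ and $\|J_{uv}\|\le d_{uv}$. Moreover, $J_{uz}\ge\eta d_{uz}$ and $\gamma_z\ge\eta$. Therefore
\begin{equation}\label{h_bounds}
h_u\ge\eta^{k+1}D\,\frac{d_{uz}}{d_z},\qquad\|h_u\|\le D\max_v\frac{d_{uv}\gamma_v^k}{d_v}.
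\end{equation}
Deleting a cycle from a walk $P$ does not decrease $\chi(r_P)$, so every walk from $u$ to $v$ has $\chi(r_P)\le d_{uv}$. It follows that $d_{uv}d_{vw}\lesssim d_{uw}$ for all $u,v,w$, and hence $d_zd_{zv}\lesssim d_v$. A walk linking a cycle through $v$ with a cycle through $z$ splits into a walk from $v$ to $z$ and a walk back. This gives $(\gamma_v\gamma_z)^k\lesssim d_{vz}d_{zv}$. Combining these estimates,
\[\frac{d_{uv}\gamma_v^k}{d_v}\lesssim d_{uv}d_{vz}\,\frac{d_{zv}}{d_v}\lesssim\frac{d_{uz}}{d_z}.\]
By \eqref{h_bounds}, $h_u$ is strongly positive.
\end{proof}

We now pass from positive values to nonnegative coefficients. The following is an analogue, modulo $I-M$, of Handelman's results \cite{Ha} on polynomials that have a multiple with nonnegative coefficients. Fix $v_0\in V$ and write $\ev=\ev_{v_0}$.

\begin{Prop}\label{positivity}
If $\phi$ is strongly positive, then $b\phi\ev\equiv\cv$ for some nonzero $b\in R_+$ and some nonzero $\cv\in R_+^V$.
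\end{Prop}

We need a theorem of Effros, Handelman and Shen \cite{EHS}. Let $H$ be an abelian group, $H_+$ a submonoid, and $u\in H_+$ an element with $H=H_++\Z u$. A \emph{state} is an additive map $\tau:H\to\R$ with $\tau\ge0$ on $H_+$ and $\tau(u)=1$. The extreme points of the convex set of states are called \emph{pure}.

\begin{Thm}[see {\cite[Theorem 2.5]{BSS}}]\label{ehs}
If $x\in H$ and $\tau(x)>0$ for every pure state $\tau$, then $nx\in H_+$ for some positive integer $n$.
\end{Thm}

Let $K$ be the field of fractions of $R$. Call a fraction $[g]/b$ \emph{elementary} if $b\in R_+$ and $g\in\supp b$. The integer combinations of elementary fractions form a countable subring $\mathcal O\subseteq K$, whose elements can be evaluated at every character.

\begin{Lemma}\label{approx}
Let $\lambda:\mathcal O\to\R$ be a unital ring homomorphism that is nonnegative on elementary fractions. Then there are characters $\chi_n$ with $\theta(\chi_n)\to\lambda(\theta)$ for all $\theta\in\mathcal O$.
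\end{Lemma}
\begin{proof}
By countability, it is enough to approximate $\lambda$ on a finite set. Passing to a common denominator $b$, we need only approximate the numbers $t_g=\lambda([g]/b)\ge0$ for $g\in\supp b$. They satisfy $\sum_gb_gt_g=1$.

Write $\hat g=(1,g)\in\Z\times G\cong\Z^{d+1}$, using additive notation. If $n_g,n'_g$ are nonnegative integers with $\sum n_g\hat g=\sum n'_g\hat g$, then $\prod([g]/b)^{n_g}=\prod([g]/b)^{n'_g}$, and so
\begin{equation}\label{binomial}
\prod t_g^{n_g}=\prod t_g^{n'_g}.
\end{equation}
Let $S_0=\{g\mid t_g>0\}$ and $S_1=\{g\mid t_g=0\}$. By \eqref{binomial}, there is a linear functional $\ell_0$ on $\R^{d+1}$ with $\ell_0(\hat g)=\log t_g$ for $g\in S_0$. Again by \eqref{binomial}, no nontrivial nonnegative rational combination of the $\hat g$ with $g\in S_1$ lies in the rational span of the $\hat g$ with $g\in S_0$. Gordan's theorem of the alternative, applied modulo this span, gives a functional $\ell_1$ with $\ell_1(\hat g)=0$ on $S_0$ and $\ell_1(\hat g)>0$ on $S_1$.

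The function $g\mapsto\exp(\ell_0(\hat g)-n\ell_1(\hat g))$ is a constant multiple of a character $\chi_n$, and it tends to $t_g$ on $\supp b$. Hence $\chi_n(g)/b(\chi_n)\to t_g/\sum_hb_ht_h=t_g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positivity}]
Define
\begin{align*}
\mathcal P&=\{\xv\in K^V\mid b\xv\in R_+^V+R^V(I-M)\text{ for some nonzero }b\in R_+\},\\
H&=\{\xv\in K^V\mid n\ev\pm\xv\in\mathcal P\text{ for some positive integer }n\}.
\end{align*}
The set $\mathcal P$ is closed under addition, and $H$ is a group. We consider states with $H_+=H\cap\mathcal P$ and $u=\ev$. They all vanish on $R^V(I-M)$. If $\theta$ is elementary, then multiplication by $\theta$ or by $1-\theta$ preserves $\mathcal P$. The identity $n\ev\pm\theta\xv=\theta(n\ev\pm\xv)+n(1-\theta)\ev$ now shows that $H$ is an $\mathcal O$-module.

Let $\tau$ be a pure state, and put $\lambda(\theta)=\tau(\theta\ev)$. A standard argument (compare \cite[Proposition 4.1]{BSS}) gives
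\begin{equation}\label{mult}
\tau(\theta\xv)=\lambda(\theta)\tau(\xv)\qquad(\theta\in\mathcal O,\ \xv\in H).
\end{equation}
Indeed, for elementary $\theta$, the state $\tau$ is the sum of the nonnegative functionals $\tau(\theta\,\cdot)$ and $\tau((1-\theta)\,\cdot)$. If one of them vanishes at $\ev$, then it vanishes identically. Otherwise both are multiples of $\tau$ by purity. Either way \eqref{mult} holds for $\theta$, and it extends by additivity. Thus $\lambda$ is a ring homomorphism, and Lemma \ref{approx} provides characters $\chi_n$. We claim that $\varrho(M(\chi_n))\to1$ along a subsequence.

For a walk $P$ from $v_0$, let $\xv_P=[r_P]\ev_{t(P)}$. Since $\xv_P\equiv\sum_e\xv_{Pe}$, we have $\xv_P\in H_+$ and $\tau(\xv_P)=\sum_e\tau(\xv_{Pe})$. So there is an infinite walk all of whose initial segments $P$ have $\tau(\xv_P)>0$. Stopping at the first repeated vertex $z$, we find a walk $P$ ending at $z$ and a cycle $C_0$ through $z$ with $\tau(\xv_P)\ge\tau(\xv_{PC_0})>0$.

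Let $L$ be a closed walk at $z$, and let $\theta=1/(1+[r_L])$. Then $\theta\xv_{PL}=(1-\theta)\xv_P$, so \eqref{mult} gives $\lambda(\theta)\tau(\xv_{PL})=(1-\lambda(\theta))\tau(\xv_P)$. This forces $\lambda(\theta)\ne0$, and
\begin{equation}\label{loops}
\chi_n(r_L)=\frac{1-\theta(\chi_n)}{\theta(\chi_n)}\longrightarrow\frac{\tau(\xv_{PL})}{\tau(\xv_P)}.
\end{equation}
In particular, $\chi_n(r_{C_0})$ has a positive limit. Applying \eqref{loops} to a walk linking $C_0$ with an arbitrary cycle $C$, we see that $\chi_n(r_C)$ is bounded. So Lemma \ref{limit} applies, and $z\in V_0$.

Summing \eqref{loops} over all $L$ of length $j$ gives $(\tilde M^j)_{zz}\le1$ for every $j$. As $\tilde M_{V_0}$ is irreducible, its powers are bounded, so $\varrho(\tilde M)\le1$. For the reverse inequality, note that
\begin{equation}\label{kills}
\Delta_\Phi\ev=\ev\adj(I-M)(I-M)\equiv0.
\end{equation}
With $b_0=\sum_{g\in\supp\Delta_\Phi}[g]$, this gives $\lambda(\Delta_\Phi/b_0)=0$. By \eqref{cycle_exp}, $b_0(\chi_n)$ is bounded, so $\det(I-\tilde M)=\lim\Delta_\Phi(\chi_n)=0$. Hence $\varrho(\tilde M)=1$, which proves the claim.

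By Lemma \ref{graph}, $\chi_n\omega_{t_n}\in\Sigma_\Phi$ for some $t_n\to0$. Replacing $\chi_n$ by $\chi_n\omega_{t_n}$ changes the value of each elementary fraction by a factor tending to $1$. We may therefore assume that $\chi_n\in\Sigma_\Phi$. Let $b_1=\sum_{g\in\supp\phi}[g]$. Strong positivity means that $\phi/b_1\gtrsim1$, so
\[\tau\bigl((\phi/b_1)\ev\bigr)=\lim_n\phi(\chi_n)/b_1(\chi_n)>0.\]
This holds for every pure state. By Theorem \ref{ehs} and the definition of $\mathcal P$, we get $\phi\ev\in\mathcal P$. That is, $b\phi\ev\equiv\cv$ with $b\in R_+\setminus\{0\}$ and $\cv\in R_+^V$. Finally, if $\mv$ is a positive vector fixed by $M(\omega_s)$, then $\cv(\omega_s)\mv=b(\omega_s)\phi(\omega_s)\mv_{v_0}>0$, so $\cv\ne0$.
\end{proof}

\begin{Thm}\label{one_linked}
In the setting of Theorem \ref{main}, suppose that $\Phi$ is linked. Then \ref{c.scheme}, and hence \ref{c.surj}, holds if and only if there is a column vector $\hv\in R^{V'}$ with strongly positive entries such that $N\hv=\hv$ on $\Sigma_\Phi$.
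\end{Thm}
\begin{proof}
If there is a scheme, we obtain $\hv$ by applying the matrix $B$ of Proposition \ref{intertwine} to the vector of Proposition \ref{eigenvector}.

Conversely, let $\hv$ be given. Each $Uh_u$ is strongly positive by Proposition \ref{cofactor}. Apply Proposition \ref{positivity} to these polynomials, and let $b$ be the product of the resulting multipliers. Then there are nonzero $\cv_u\in R_+^V$ with $\cv_u\equiv bUh_u\ev$. By Lemma \ref{ideal}, the entries of $(I-N)\hv$ have the form $Fa_u$ with $a_u\in R$. Using \eqref{kills}, we get
\[\cv_u-\sum_{e\in E'_u}[r_e]\cv_{t(e)}\equiv bUFa_u\ev=ba_u\Delta_\Phi\ev\equiv0.\]
So the sets $\mathcal C_u=\{\cv_u\}$ form a splitting scheme.
\end{proof}

\begin{proof}[Proof of $\ref{c.surface}\Rightarrow\ref{c.scheme}$ for linked systems]
Apply Proposition \ref{eigenvector} to $\Psi$. Since $\Sigma_\Psi=\Sigma_\Phi$, the resulting vector satisfies the condition of Theorem \ref{one_linked}.
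\end{proof}

\section{Failure of the symmetry for graph-directed fractals}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $x=[1/5]$, $y=[1/7]$ and $z=[1/11]$. Then $R=\Z[x^{\pm1},y^{\pm1},z^{\pm1}]$, and a character is an arbitrary choice of positive values for $x,y,z$. Let
\[M=\begin{pmatrix}x&0&z\\x&2x&0\\z&z&y\end{pmatrix},\qquad
N=\begin{pmatrix}2x&z\\z&y\end{pmatrix},\qquad
A=\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix}.\]
The graphs of $M$ and $N$ are strongly connected, and at each vertex the outgoing ratios have sum less than $1$. So both matrices are realized by dust-like systems $\Phi$ and $\Psi$ with attractors in $[0,1]$. Let $X$ and $Y$ be any attractors of $\Phi$ and $\Psi$. Their dimensions are positive because of the double loops.

Direct multiplication shows that $AM=NA$. Thus $A$ takes positive fixed vectors of $M(\chi)$ to positive fixed vectors of $N(\chi)$. It follows that $\Sigma_\Phi=\Sigma_\Psi$, and in particular the dimensions agree. The rows of $A$ form a splitting scheme, since $A-NA=A(I-M)$. Hence $Y$ is a Lipschitz image of $X$.

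Suppose that $X$ is also a Lipschitz image of $Y$. By Theorem \ref{main} and Proposition \ref{intertwine}, with the systems interchanged, some $3\times2$ matrix $B$ over $R_+$ with no zero row takes positive fixed vectors of $N(\chi)$ to fixed vectors of $M(\chi)$. Substitute
\[y=1-\frac{z^2}{1-2x},\qquad\nv=\begin{pmatrix}z\\1-2x\end{pmatrix},\]
so that $N\nv=\nv$. On the nonempty open set of pairs $(x,z)$ where $x$, $y$, $z$ and $1-2x$ are positive, we have
\begin{equation}\label{identity}
MB\nv=B\nv.
\end{equation}
So \eqref{identity} is an identity of rational functions in $x$ and $z$. We examine it as $z\to0^+$ along three curves:
\[\begin{array}{llll}
\text{(a)}&x=1,&y=1+z^2,&\nv=(z,-1)^\top,\\[2pt]
\text{(b)}&x=1/4,&y=1-2z^2,&\nv=(z,1/2)^\top,\\[2pt]
\text{(c)}&x=1/2-z^2,&y=1/2,&\nv=(z,2z^2)^\top.
\end{array}\]
On each curve, $x$ and $y$ have positive limits. Hence a nonzero $\phi\in R_+$ is comparable to $z^{\nu(\phi)}$ on all three, where $\nu(\phi)$ is the lowest exponent of $z$ in $\phi$. Let $T=AB$, a $2\times2$ matrix over $R_+$ with no zero row.

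On (a), write $B\nv=(m_1,m_2,m_3)^\top$. The first two rows of \eqref{identity} give $m_3=0$ and $m_1+m_2=0$, that is, $T\nv=0$. Thus $T_{i2}=zT_{i1}$ on this curve for $i=1,2$. So all entries of $T$ are nonzero, and with $k_i=\nu(T_{i1})$ we have $\nu(T_{i2})=k_i+1$.

It follows that on both (b) and (c), the entry $(T\nv)_i$ is comparable to $z^{k_i+1}$. On these curves, $T\nv$ is a positive vector fixed by $N$, by \eqref{identity} and $AM=NA$. It is therefore proportional to $\nv$, and $\nv_1/\nv_2$ is comparable to $z^{k_1-k_2}$. Curve (b) gives $k_1-k_2=1$, while curve (c) gives $k_1-k_2=-1$, a contradiction.
\end{proof}

\end{document}
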